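\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem,amsmath,amsthm,amsfonts}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\head}{\mathit{head}}
\newcommand{\tail}{\mathit{tail}}

\title{Connectivity Queries under Vertex Failures:\\ One DFS Numbering Is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We return to the problem of answering connectivity queries in an undirected graph, with $n$ vertices and $m$ edges, after $d\leq d_\star$ of its vertices have failed. Kosinas (ESA 2023) gave a deterministic oracle with $O(d_\star m\log n)$ preprocessing time and space, $O(d^4\log n)$ update time, and $O(d)$ query time. We prove this theorem with a simpler construction. Instead of searching $d_\star$ rearrangements of a DFS-tree, we keep one DFS numbering and link every edge, in advance, to a few other edges. An update then cuts a fixed sequence into segments and makes one range query for each pair of segments. The analysis consists of a few short lemmas. A small change also lowers the update time to $O(d^3\log n)$.
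\end{abstract}

\section{Introduction}

The subject of this paper is the following data structure problem. We receive an undirected graph $G$ with $n$ vertices and $m$ edges, together with an integer $1\leq d_\star\leq n$, and we may \emph{preprocess} them. Later, an \emph{update} announces a set $F$ of $d\leq d_\star$ failed vertices. It is followed by \emph{queries}, each of which asks whether two given vertices are connected in $G\setminus F$. A solution is measured by the time of each of these three phases, and by the space that it occupies.

\subsection{Previous work}

The problem was introduced by Duan and Pettie~\cite{DP10}. Their later oracle~\cite{DP20} is built on a hierarchy of low-degree Steiner forests. So are the oracles of Long and Saranurak~\cite{LS22}, Long and Wang~\cite{LW24}, and Bhattacharya et al.~\cite{BFSW26}. These reach an almost quadratic dependence on $d$ in the update time, at the price of several logarithmic factors or more (see Table~\ref{table:bounds}). The oracles of Pilipczuk et al.~\cite{PSSTV22} and Li et al.~\cite{LLPSW26} have update time independent of $n$, but their preprocessing time is at least exponential in $d_\star$.

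Kosinas~\cite{Kos23} found a much more elementary approach, based on depth-first search, which was extended in~\cite{HKP24,Kos25}. His result is not implied by any of those above, and his proof is the simplest that we know of.

\begin{theorem}[Kosinas~\cite{Kos23}]
\label{theorem:main}
There is a deterministic oracle for connectivity under vertex failures with preprocessing time and space $O(d_\star m\log n)$, update time $O(d^4\log n)$, and query time $O(d)$. Moreover, $d_\star$ can be increased or decreased by $\Delta$ in $O(\Delta m\log n)$ time, with a change of $O(\Delta m\log n)$ in space.
\end{theorem}

The difficulty is that $F$ may break a DFS-tree into very many subtrees, any of which may be what holds two other parts together. In~\cite{Kos23} these subtrees are examined in batches. To form the batches, the tree is rearranged in $d_\star$ ways, each with its own numbering and range-searching structure. For every failed vertex, every pair of components above it, and each of $d$ rearrangements, the update processes suitable runs of children, split around the other failures. The number of runs is bounded by a counting argument, and a separate algorithm finds the direct connections between components.

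\subsection{Our contribution}

We give a proof of Theorem~\ref{theorem:main} in which there are no batches. Fix $k>d$. Every vertex lists at most $k$ edges that leave its subtree. An edge stays in these lists for a while as we climb the tree, and at the place where it drops out we \emph{link} it to the edges listed there. This gives at most $2km$ links. They replace all but $O(dk)$ of the subtrees, and a link can be misleading only if it involves an edge in the list of a failed vertex.

As a result, we need neither the rearranged trees, nor the runs of children and their counting argument, nor the forest of failed vertices of~\cite{Kos23}. An update consults one point set, and applies the same test to all pairs of segments of one sequence (Algorithm~\ref{algorithm:update}). Apart from the basic properties of DFS, we cite only two textbook data structures, the same two as~\cite{Kos23}. We also obtain update time $O(d^3\log n)$ with one more paragraph (Proposition~\ref{proposition:faster}), which is not needed for Theorem~\ref{theorem:main}.

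\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & Preprocessing & Space & Update\\ \hline\hline
Duan and Pettie~\cite{DP20} & $O(mn\log n)$ & $O(d_\star m\log n)$ & $O(d^3\log^3 n)$\\ \hline
Long and Saranurak~\cite{LS22} & $m^{1+o(1)}+\tilde O(d_\star m)$ & $O(m\log^* n)$ & $d^2n^{o(1)}$\\ \hline
Bhattacharya et al.~\cite{BFSW26} & $O(d_\star m\log^3 n)$ & $O(m\log^3 n)$ & $O(d^2\log^3 n\log^4(d\log n))$\\ \hline
Kosinas~\cite{Kos23} & $O(d_\star m\log n)$ & $O(d_\star m\log n)$ & $O(d^4\log n)$\\ \hline
\textbf{This paper} & $O(d_\star m\log n)$ & $O(d_\star m\log n)$ & $O(d^3\log n)$\\ \hline
\end{tabular}
\caption{Deterministic oracles with query time $O(d)$. Polylogarithmic factors are suppressed in $\tilde O$.}
\label{table:bounds}
\end{table}

Several ideas are borrowed. From~\cite{Kos23} we take the use of the $k$ lowest neighbors of a subtree, the distinction between internal components and hanging subtrees, and the query procedure. Testing pairs of segments of a tree order with range queries is due to Duan and Pettie~\cite{DP10,DP20}. So is the idea of replacing an intact subgraph by artificial edges among its neighbors, a variant of which appears in~\cite{LS22}. What is new, to our knowledge, is the choice of the links and the rule for discarding them.

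\section{Preliminaries}

As in~\cite{Kos23}, we take $G$ to be simple and connected, since connected components can be treated separately. We also assume that $n\geq 2$ and $d\geq 1$. Thus $n=O(m)$ and $\log m=O(\log n)$. We use the following deterministic data structures.

\begin{itemize}
\item \emph{Level ancestors}~\cite{BF04}. A rooted tree on $n$ vertices can be preprocessed in $O(n\log n)$ time and space, so that the ancestor of a given vertex at a given depth is found in $O(1)$ time.
\item \emph{Layered range trees}~\cite[Section 5.6]{BCKO08}. A set of $N$ points in the plane can be preprocessed in $O(N\log N)$ time and space, so that the points in a given axis-parallel rectangle can be listed one at a time, the first $t$ of them in $O(\log N+t)$ time. In particular, testing a rectangle for emptiness takes $O(\log N)$ time.
\end{itemize}

\subsection{DFS-based lists}

Fix a DFS-tree $T$ of $G$ with root $r$, and name the vertices $1,\dots,n$ in preorder. We write $T[u,v]$ for the tree path between $u$ and $v$, and $T(v)$ for the set of descendants of $v$, including $v$. The set $T(v)$ is an interval that starts at $v$, so membership in it is tested in constant time.

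Every edge $e$ of $G$, whether or not it is in $T$, joins a vertex $\tail(e)$ to a proper ancestor $\head(e)$ of that vertex~\cite{Tar72}. We say that $e$ \emph{leaves} $v$ if $\tail(e)\in T(v)$ and $\head(e)<v$. These are exactly the edges with just one endpoint in $T(v)$. Let $A(v)$ be the set of their heads, that is, the set of neighbors of $T(v)$. Let $k$ be a positive integer.

\begin{definition}
The \emph{list} $L(v)$ consists of the edges $e$ that leave $v$ and satisfy:
\begin{enumerate}[label=(\alph*),nosep]
\item no edge that leaves $v$ has the same head as $e$ and a smaller tail;
\item fewer than $k$ vertices of $A(v)$ are smaller than $\head(e)$.
\end{enumerate}
\end{definition}

So $L(v)$ has one edge for each of the $k$ smallest vertices of $A(v)$, or for each vertex of $A(v)$ if $|A(v)|<k$. We store it sorted by head. Note that $L(r)=\emptyset$.

\begin{lemma}
\label{lemma:monotone}
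If $e\in L(v)$, then $e\in L(w)$ for every vertex $w$ on $T[\tail(e),v]$.
\end{lemma}
\begin{proof}
The edge $e$ leaves $w$. Any edge that leaves $w$ and has head at most $\head(e)$ also leaves $v$. Hence a violation of (a) or (b) at $w$ would be a violation at $v$.
\end{proof}

\begin{corollary}
\label{corollary:lists}
All lists can be computed in $O(km\log n)$ time.
\end{corollary}
\begin{proof}
We work bottom-up. The candidates for $L(v)$ are the edges with tail $v$, and the edges in the lists of the children of $v$ whose head is not $v$. They all leave $v$, and they include $L(v)$ by Lemma~\ref{lemma:monotone}. So we get $L(v)$ by sorting them by $(\head,\tail)$ and keeping the first edge for each of the first $k$ heads. Over all vertices there are at most $m+kn$ candidates.
\end{proof}

\section{The oracle for vertex failures}

\subsection{Building the data structure}

\begin{definition}
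The \emph{track} of an edge $e$ is the tree path that starts at $\tail(e)$, climbs toward $r$, and ends at the first vertex whose list does not contain $e$. (This may be $\tail(e)$ itself.) A pair of edges $(e,e')$ is a \emph{link} if $e'\in L(v)$, where $v$ is the last or the second-to-last vertex of the track of $e$. Two edges are \emph{linked} if they form a link in either order.
\end{definition}

Every edge is the first member of at most $2k$ links. The tracks have at most $m+\sum_v|L(v)|\leq m+kn$ vertices in total. So we can find all links in $O(km\log n)$ time, by following every track and using binary search in the lists.

We call the vertices and edges of $G$ \emph{items}. A vertex \emph{owns} itself and the edges whose head it is. We arrange all items in one sequence, sorted by owner, and identify each item with its position. The items owned by the vertices of a subtree $T(v)$ are then consecutive, and we record where they begin and end. The data structure $\mathcal D_k$ consists of:

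\begin{enumerate}[label=(\roman*)]
\item the tree $T$, with its depths, subtree sizes and a level-ancestor structure;
\item the lists $L(v)$ and the sequence of items;
\item a layered range tree on the point set
\[
P=\{(\head(e),\tail(e)) : e\in E(G)\}\ \cup\ \{(e,e') : (e,e')\text{ is a link}\}.
\]
\end{enumerate}

We build $\mathcal D_k$ for $k=2,4,8,\dots$, as long as $k\leq 2d_\star$. Since $|P|\leq(2k+1)m$, each $\mathcal D_k$ takes $O(km\log n)$ time and space, and the total is $O(d_\star m\log n)$. An update with $d$ failures uses only the $\mathcal D_k$ with
\[
d<k\leq 2d .
\]
(The single choice $k=d_\star+1$ would also be correct. The powers of two make the update and query times depend on $d$ rather than on $d_\star$.)

\begin{corollary}
\label{corollary:resize}
We can increase or decrease $d_\star$ by $\Delta$ in $O(\Delta m\log n)$ worst-case time, with a change of $O(\Delta m\log n)$ in space.
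\end{corollary}
\begin{proof}
Consider the program that builds $\mathcal D_2,\mathcal D_4,\dots$ in turn, and charge it one step for every word of memory that it allocates. There is an $s=O(m\log n)$ such that, for every $t\leq n$, its first $ts$ steps complete all $\mathcal D_k$ with $k\leq 2t$. We keep this program suspended after $d_\star s$ steps, with a stack that records what each step has changed. To increase $d_\star$, we run $\Delta s$ more steps. To decrease it, we undo the last $\Delta s$ steps.
\end{proof}

\subsection{The general idea}

From now on, $F$ and $k$ are fixed. A \emph{component} means a connected component of $T\setminus F$, and we represent it by its root. Following~\cite{Kos23}, a component is \emph{internal} if it contains the parent of a failed vertex. Any other component is a whole subtree $T(h)$, and is called a \emph{hanging subtree}.

We can find the component of a vertex $x\notin F$ in $O(d)$ time. We scan $F$ for the largest ancestor $f$ of $x$. The root of the component is the child of $f$ toward $x$, which is given by a level-ancestor query. If there is no such $f$, the root is $r$.

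\begin{definition}
An edge is \emph{blocked} if it belongs to $L(f)$ for some $f\in F$. A component is \emph{active} if it is internal or contains the tail of a blocked edge.
\end{definition}

There are at most $dk$ blocked edges, and so at most $d+dk$ active components. The update will ignore the inactive components, and use the links between unblocked edges in their place. Blocking concerns only the links: a blocked edge whose endpoints survive is still used as an ordinary edge of $G\setminus F$.

\subsection{The connections between the active components}

\begin{lemma}
\label{lemma:heads}
If an edge of $G\setminus F$ joins two different components, then its head lies in an internal component. In particular, if $T(h)$ is a hanging subtree, then every vertex of $A(h)\setminus F$ lies in an internal component.
\end{lemma}
\begin{proof}
The tree path from the head down to the tail must meet $F$. The parent of the first failed vertex on this path lies in the component of the head.
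\end{proof}

The next two lemmas show that the links which we keep are safe, and that there are enough links.

\begin{lemma}
\label{lemma:safe}
If two unblocked edges are linked, then their tails lie in the same component.
\end{lemma}
\begin{proof}
Let the link be $(e,e')$, with $e'\in L(v)$ and $v$ on the track of $e$. Walk in $T$ from $\tail(e)$ up to $v$, and then down to $\tail(e')$. Every vertex before $v$ has $e$ in its list, by the definition of a track. Every vertex from $v$ onward has $e'$ in its list, by Lemma~\ref{lemma:monotone}. As neither edge is blocked, no vertex of the walk has failed.
\end{proof}

\begin{lemma}
\label{lemma:enough}
Let $h$ be a vertex, and let $y$ be a vertex of $A(h)\setminus F$ other than the smallest. Then there are two linked edges that leave $h$, one with head $y$, and the other with a smaller head that is not in $F$.
\end{lemma}
\begin{proof}
Among the edges that leave $h$ and have head $y$, let $e$ have the smallest tail.

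Suppose that $e\in L(h)$. Then $L(h)$ also contains an edge $e'$ whose head is $\min(A(h)\setminus F)<y$. Climb from $h$ toward $r$ for as long as the lists contain both $e$ and $e'$, and let $v$ be the last vertex at which they do. Then $v\neq r$, and by Lemma~\ref{lemma:monotone} both tracks pass through $v$. One of them ends at the parent of $v$, so that $v$ is its second-to-last vertex. Since $e,e'\in L(v)$, the two edges are linked.

Suppose that $e\notin L(h)$. Then the track of $e$ ends at a vertex $v$ on $T[\tail(e),h]$. The edge $e$ leaves $v$, and every edge that leaves $v$ with head at most $y$ also leaves $h$. So $e$ satisfies (a) at $v$, by its choice. As $e\notin L(v)$, it violates (b). Hence $L(v)$ consists of $k$ edges with distinct heads smaller than $y$. All of them leave $h$ and are linked to $e$. Since $k>d$, one of their heads is not in $F$.
\end{proof}

\begin{definition}
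For an active component $C$, let $\widehat C$ be the set of items owned by vertices of $C$, excluding the blocked edges. The \emph{connectivity graph} $\mathcal R$ is the undirected graph on the active components that has an edge $CC'$ whenever $P$ has a point in $\widehat C\times\widehat{C'}$.
\end{definition}

\begin{lemma}
\label{lemma:R}
Two active components are connected in $G\setminus F$ if and only if they are connected in $\mathcal R$.
\end{lemma}
\begin{proof}
($\Leftarrow$) A point of $P$ in $\widehat C\times\widehat{C'}$ is either an edge of $G\setminus F$ between $C$ and $C'$, or a link between two unblocked edges with heads in $C$ and $C'$. In the second case their tails are connected in $T\setminus F$, by Lemma~\ref{lemma:safe}. In both cases, $C$ and $C'$ are connected in $G\setminus F$.

($\Rightarrow$) An inactive component is a hanging subtree $T(h)$. Its neighbors in $G\setminus F$ are the vertices of $A(h)\setminus F$, and these lie in internal components by Lemma~\ref{lemma:heads}. No edge that leaves $h$ is blocked, because its tail lies in the inactive component $T(h)$. So, by Lemma~\ref{lemma:enough}, the component of every vertex of $A(h)\setminus F$ but the smallest is equal or adjacent in $\mathcal R$ to the component of a smaller one. Therefore all components that meet $A(h)\setminus F$ are connected in $\mathcal R$.

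Now follow a path of $G\setminus F$ between two active components. When it steps from one active component to another, the two are adjacent in $\mathcal R$. When it passes through an inactive component $T(h)$, it comes from $A(h)\setminus F$ and returns to $A(h)\setminus F$. So it never changes its connected component of $\mathcal R$.
\end{proof}

\subsection{Handling the updates: construction of the connectivity graph}

\begin{algorithm}[ht]
\caption{\textsf{Compute $\mathcal R$ and its connected components}}
\label{algorithm:update}
\DontPrintSemicolon
store $F$, the blocked edges, and the roots of the active components in sorted arrays\;
for every $v$ that has failed or is the root of an active component, cut the sequence of items just before and just after the items owned by $T(v)$\;
cut the sequence just before and just after every blocked edge\;
keep the resulting segments that lie in some $\widehat C$, and label each of them with its $C$\;
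\ForEach{ordered pair $(S,S')$ of kept segments}{
  \lIf{$P$ has a point in $S\times S'$}{join the labels of $S$ and $S'$ in $\mathcal R$}
}
compute the connected components of $\mathcal R$\;
\end{algorithm}

\begin{proposition}
\label{proposition:update}
Algorithm~\ref{algorithm:update} computes $\mathcal R$ and its connected components in $O(d^4\log n)$ time.
\end{proposition}
\begin{proof}
An active component $C$ with root $c$ is obtained from $T(c)$ by removing $T(f)$ for every $f\in F\cap T(c)$. We have cut around the items of all these subtrees, and around all blocked edges. Hence $\widehat C$ is a union of segments, and the loop finds exactly the edges of $\mathcal R$.

To find the active components, we locate $d+dk=O(d^2)$ vertices at most, in $O(d)$ time each. There are $O(d^2)$ cuts, and sorting them gives the $O(d^2)$ segments. We can label or discard a segment in $O(d)$ time by looking at its first item: we find the component of its owner, and use binary search to check that the component is active and the item is not blocked. All this takes $O(d^3)$ time. Finally, the loop makes $O(d^4)$ emptiness queries, and $\mathcal R$ has size $O(d^4)$.
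\end{proof}

This is enough for Theorem~\ref{theorem:main}. We can save a factor of $d$ by using fewer cuts in the first coordinate.

\begin{proposition}
\label{proposition:faster}
The connected components of $\mathcal R$ can be computed in $O(d^3\log n)$ time.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:heads}, every point used in the ($\Rightarrow$) part of Lemma~\ref{lemma:R} lies in a set $\widehat C\times\widehat{C'}$ with $C$ internal. So it suffices to find the edges of $\mathcal R$ given by such points. Cut a second copy of the sequence only around the items owned by $T(v)$, for the at most $2d$ vertices $v$ that have failed or are roots of internal components. This gives $O(d)$ \emph{coarse} segments, and the items owned by an internal component, blocked edges included, form a union of them.

We replace the loop of Algorithm~\ref{algorithm:update} as follows. For every coarse segment $I$ owned by an internal component $C$, and every kept segment $S'$, we list the points in $I\times S'$ until we meet one whose first coordinate is not a blocked edge. If we meet one, we join $C$ with the label of $S'$. These $O(d^3)$ rectangles are pairwise disjoint, and at most $dk\cdot 2k=O(d^3)$ points of $P$ have a blocked first coordinate. Thus the loop takes $O(d^3\log n)$ time and produces $O(d^3)$ edges.
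\end{proof}

\subsection{Answering the queries}

\begin{proposition}
\label{proposition:query}
After the update, we can decide in $O(d)$ time whether two vertices are connected in $G\setminus F$.
\end{proposition}
\begin{proof}
We first find the components of the two vertices. For each of these that is an inactive component $T(h)$, we look for an edge of $L(h)$ whose head $z$ is not in $F$. This takes $O(k+d)=O(d)$ time, because both $L(h)$ and $F$ are sorted. If there is such an edge, we replace $T(h)$ with the component of $z$, which is adjacent to $T(h)$ and is active by Lemma~\ref{lemma:heads}. Otherwise $|L(h)|\leq d<k$, so the heads in $L(h)$ make up all of $A(h)$. Then $A(h)\subseteq F$, and $T(h)$ is a connected component of $G\setminus F$.

If both components are now active, we look them up in $\mathcal R$ and answer by Lemma~\ref{lemma:R}. If not, one of them is a connected component of $G\setminus F$, and the answer is positive exactly when the two are equal.
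\end{proof}

The construction of the structures $\mathcal D_k$, together with Corollary~\ref{corollary:resize} and Propositions~\ref{proposition:update} and~\ref{proposition:query}, proves Theorem~\ref{theorem:main}.

\end{document}
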